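# Exact solution of the scaling equations for a Ce³⁺ impurity in a cubic metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the third-order scaling equations of a pseudospin-1/2 impurity in a cubic metal, for arbitrary bare exchange couplings and any finite number of conduction partial waves. The solution is given by one compact operator $K$ that is linear in the bare couplings. We prove that: (i) each eigenvalue of $K$ scales like the coupling of a single Kondo channel; (ii) the largest positive eigenvalue $\mu_*$ gives the leading-logarithmic Kondo temperature $De^{-1/\mu_*}$; (iii) the multiplicity, largest Jordan block and symmetry of $\mu_*$ give the level, largest conduction spin and channel symmetry of the fixed point that is reached; (iv) the six couplings of the Kim–Cox model are explicit functions of five Fredholm determinants, whose first positive zero decides among the one-, two- and three-channel Kondo effects. We also obtain a finite sufficient test for each phase, and a two-channel $S_c=3/2$ fixed point missing from the earlier list.

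## I. Introduction.

Poor man's scaling [1] gives a simple rule for a spin coupled to several independent conduction channels: the most strongly coupled channels determine the ground state [2]. A crystal field spoils this rule, because the exchange interaction then mixes the channels. Kim and Cox [3] derived six exchange couplings for the $\Gamma_7$ doublet of Ce³⁺ in cubic symmetry. They identified the fixed points of the third-order scaling equations with representations of $SU(2)$, and found that the linearly stable ones are of one-, two- and three-channel type. Zaránd [4] reached a parallel description for tunneling centers. Individual fixed points were later studied by numerical renormalization and conformal field theory [5,6], and the stability analysis has been extended to multipolar doublets [7].

These results are local. They do not say which fixed point a given set of bare couplings reaches, or at what temperature. To our knowledge this has been answered analytically only in special cases, such as channel-diagonal couplings [2,8], the XYZ model [9] and strongly anisotropic tunneling centers [4,6].

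In this paper we answer the question for all bare couplings. In summary, we find:

(a) a parametric solution of the scaling equations in terms of a linear operator $K$ (Theorem 1);

(b) a rule that reads the final fixed point from the leading eigenvalue of $K$ (Theorem 2);

(c) the exact basins of attraction of the five stable cubic fixed points (Theorem 3);

(d) two-sided bounds on that eigenvalue, which give a finite test for each basin (Theorem 4).

The method borrows from monopole theory, since the second-order scaling equations are Nahm's equations [10]. Their Lax form is standard [10]. The gauge transformation in Sec. III B is the twistor, or harmonic-space, construction for self-dual fields [11]. Equation (11) is a determinant version of Hitchin's theta-function formula [12], and $\bar\partial$-determinants appear as tau functions in Ref. [13]. The gradient flow between $SU(2)$ representations goes back to Kronheimer [14]. What we add is the eigenvalue formulation, the integration of the third-order term, and results (b)–(d).

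Section II defines the model. Section III solves the scaling equations, and Section IV derives the cubic phase diagram. Section V discusses the scope of the results. Four appendices contain the longer proofs.

## II. Model Hamiltonian and scaling equations.

### A. The general doublet

Let $W$ be the finite-dimensional space of conduction states at the impurity site, including pseudospin and partial-wave labels. With $\vec S=\vec\sigma/2$, the general exchange interaction is

$$H_{\rm ex}=\sum_{a=1}^{3}c^\dagger V_a\,c\;S_a .\tag{1}$$

The $V_a$ are Hermitian matrices on $W$ and include the density of states. Potential scattering is omitted, as in Ref. [3].

Put $x=\ln(D/T)$ and $N=\sum_a{\rm Tr}\,V_a^2$. The third-order scaling equations [3,4] are

$$\frac{dV_3}{dx}=-i[V_1,V_2]-\frac12\Big(NV_3-\sum_aV_a\,{\rm Tr}\,V_aV_3\Big)\tag{2}$$

and their cyclic permutations. For a Kramers doublet in cubic symmetry, $\vec S$ carries the irreducible representation (irrep) $\Gamma_4$. Hence ${\rm Tr}\,V_aV_b=\delta_{ab}N/3$, and

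$$\frac{dV_3}{dx}=-i[V_1,V_2]-\frac N3V_3\qquad\text{(cyclic)}.\tag{3}$$

We also need the second-order equations, whose solution we call $A(t)$:

$$\frac{dA_3}{dt}=-i[A_1,A_2]\quad\text{(cyclic)},\qquad A(0)=V.\tag{4}$$

From now on, $V$ without an argument denotes the bare couplings.

The energies of one conduction electron and the impurity are measured by the matrix

$$H=-\tfrac43\,\vec V\cdot\vec S\qquad\text{on }W\otimes\mathbb C^2 .\tag{5}$$

An ordinary Kondo channel, $V_a=g\sigma_a/2$, has $H=g$ on its singlet.

### B. The $\Gamma_6\oplus\Gamma_7\oplus\Gamma_8$ conduction electron space

With one partial wave of each symmetry, $V_a=(\bar g+\tilde g^a)\otimes\sigma_a/2$ [3]. In the orbital basis $(\Gamma_6,\Gamma_7,\Gamma_8+,\Gamma_8-)$,

$$\bar g={\rm diag}(g_6,g_7,g_8,g_8),\qquad
\tilde g^3=\begin{pmatrix}0&0&g_{68}&0\\0&0&0&g_{78}\\g_{68}&0&g_{88}&0\\0&g_{78}&0&-g_{88}\end{pmatrix}.$$

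The matrices $\tilde g^1,\tilde g^2$ follow by rotating the $\Gamma_8\pm$ plane through $\pm2\pi/3$. Equation (3) becomes $dg_\alpha/dx=\beta_\alpha-\frac N3g_\alpha$, with

$$\begin{aligned}
\beta_6&=g_6^2-\tfrac12g_{68}^2, &\beta_{68}&=g_{68}\big[g_{88}-\tfrac12(g_6+g_8)\big],\\
\beta_7&=g_7^2-\tfrac12g_{78}^2, &\beta_{78}&=-g_{78}\big[g_{88}+\tfrac12(g_7+g_8)\big],\\
\beta_8&=g_8^2-\tfrac12g_{88}^2-\tfrac14(g_{68}^2+g_{78}^2),\quad &\beta_{88}&=-g_8g_{88}+\tfrac12(g_{68}^2-g_{78}^2),
\end{aligned}\tag{6}$$

and $N/3=\frac12(g_6^2+g_7^2)+g_8^2+g_{88}^2+g_{68}^2+g_{78}^2$.

On the pseudospin singlet $H=\bar g$. On the triplet state of zero projection $H=-\frac13(\bar g-2\tilde g^3)$. The blocks of $H$ in the irreps $\Gamma_1,\dots,\Gamma_5$ are therefore $H_1=g_7$, $H_2=g_6$, $H_3=g_8$ and

$$H_4=-\frac13\begin{pmatrix}g_7&-2g_{78}\\-2g_{78}&g_8+2g_{88}\end{pmatrix},\qquad
H_5=-\frac13\begin{pmatrix}g_6&-2g_{68}\\-2g_{68}&g_8-2g_{88}\end{pmatrix}.\tag{7}$$

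## III. Scaling Analysis I: Exact solution.

In this section $V$ is any triple of Hermitian matrices.

### A. The operator $K$

Let $u\in\mathbb C^2$ be a unit spinor. Put $\hat u=(-\bar u_2,\bar u_1)$ and $u\wedge v=u_1v_2-u_2v_1$, and define

$$V_0(u)=\sum_a(u^\dagger\sigma_au)V_a,$$

$$V_+(u)=\sum_a(\hat u^\dagger\sigma_au)V_a=(u_1^2-u_2^2)V_1+i(u_1^2+u_2^2)V_2-2u_1u_2V_3 .$$

Let $\mathcal H_\pm$ be the square-integrable $W$-valued functions with $\psi(e^{i\varphi}u)=e^{\pm i\varphi}\psi(u)$. On $\mathcal H_-$ we define $K=K[V]$ by

$$(K\psi)(u)=\int\frac{V_+(v)\,\psi(v)}{u\wedge v}\,dv,\tag{8}$$

where $dv$ is the normalized invariant measure. Appendix A establishes three facts.

1. The operator $X=u_2\,\partial/\partial\bar u_1-u_1\,\partial/\partial\bar u_2$ maps its domain in $\mathcal H_-$ bijectively onto $\mathcal H_+$. The derivative of $V_0$ is $XV_0=-V_+$, and $K=X^{-1}V_+$.
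2. $\mathcal H_-$ is the direct sum of the spaces $W\otimes(\text{spin }I)$, $I=\frac12,\frac32,\dots$. In this decomposition $K$ is block tridiagonal, and its first diagonal block is $H$.
3. $K^3$ is of trace class, and ${\rm Tr}\,K^3=-2i\,{\rm Tr}\,V_1[V_2,V_3]$.

Thus $K$ extends the exchange matrix $H$ to a tower of impurity spins. By fact 3, the regularized determinant over the eigenvalues $\mu_j$ of $K$,

$${\det}_3(1-tK)=\prod_j(1-t\mu_j)\,e^{t\mu_j+t^2\mu_j^2/2},$$

is an entire function of $t$ [15]. We set

$$\Delta(t)=e^{-Nt^2/3}\,{\det}_3(1-tK),\tag{9}$$

with $N$ at its bare value.

Let $\mu_*$ be the largest positive eigenvalue of $K$, and let $t_*=1/\mu_*$. If $K$ has no positive eigenvalue, put $t_*=\infty$.

### B. The running couplings

**Theorem 1.**

*(a) The solution of Eq. (4) exists for $0\le t<t_*$, and it diverges at $t_*$ if $t_*<\infty$. There is an invertible matrix function $Z(t,u)$ such that*

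$$K[A(t)]=Z\,K(1-tK)^{-1}Z^{-1},\tag{10}$$

$$N[A(t)]=-\tfrac32\,\frac{d^2}{dt^2}\ln\Delta(t).\tag{11}$$

*(b) The solution of Eq. (3) for all $x\ge0$ is*

$$V(x)=\lambda\,A(t),\qquad x=t-\tfrac12\ln\Delta(t),\qquad\lambda=\frac{dt}{dx}.\tag{12}$$

*(c) Write the kernel of $(1-tK)^{-1}X^{-1}$ as $\Omega(u,v)/(u\wedge v)$. Fix $u_0$ and put $\rho=\Omega(\hat u_0,u_0)$. Then $\rho>0$ and, up to a $v$-independent unitary transformation of $W$,*

$$A_+(t,v)=\rho^{1/2}\,\Omega(u_0,v)\,V_+(v)\,\Omega(v,u_0)\,\rho^{-1/2}.\tag{13}$$

*Proof.* (a) Let $[0,t_1)$ be the maximal interval of existence of $A$. At $u=(1,0)$, Eq. (4) gives $\partial_tA_+=[A_0,A_+]$. By rotational covariance this holds for every $u$.

Define $Z$ by $\partial_tZ=A_0Z$ and $Z(0,u)=1$. It is smooth, invertible and independent of the phase of $u$. The equation for $A_+$ gives $A_+=ZV_+Z^{-1}$. Therefore

$$\partial_t\big(Z^{-1}(XZ)\big)=Z^{-1}(XA_0)Z=-Z^{-1}A_+Z=-V_+ .$$

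Integrating in $t$, we obtain the operator identity

$$Z^{-1}X\,Z=X-tV_+=X(1-tK).\tag{14}$$

So $1-tK$ is invertible for $t<t_1$, which shows $t_1\le t_*$. It also follows that

$$K(1-tK)^{-1}=Z^{-1}X^{-1}Z\,V_+=Z^{-1}K[A]\,Z,\tag{15}$$

which is Eq. (10).

Equation (4) gives $dN[A]/dt=-6i\,{\rm Tr}\,A_1[A_2,A_3]=3\,{\rm Tr}\,K[A]^3$. Hence

$$(\ln\Delta)'''=-2\,{\rm Tr}\big[K(1-tK)^{-1}\big]^3=-\tfrac23\,\frac{dN[A]}{dt}.$$

Since $(\ln\Delta)''(0)=-2N/3$, Eq. (11) follows. If $t_1<t_*$, Eq. (11) bounds $A$ up to $t_1$, and the solution can be continued. Thus $t_1=t_*$. At a finite $t_*$ the function $\Delta$ vanishes, so $N[A]$ diverges.

(b) We have $\ln\Delta(0)=(\ln\Delta)'(0)=0$. By Eq. (11), $\Delta>0$ on $[0,t_*)$ and

$$\frac1\lambda=1+\frac13\int_0^tN[A]\,dt'\ \ge1 .$$

So $x$ increases from $0$ to $\infty$ on this interval. Moreover $d\lambda/dt=-\lambda^2N[A]/3=-N[V(x)]/3$. Then $d(\lambda A)/dx=\lambda^2\,dA/dt+\lambda(d\lambda/dt)A$ is the right side of Eq. (3).

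(c) By Eq. (14), $\Omega(u,v)=Z(u)^{-1}Z(v)$. The relation $A_0(\hat u)=-A_0(u)$ implies $Z(\hat u)^{-1}=Z(u)^\dagger$. Hence $\rho=Z(u_0)^\dagger Z(u_0)$, and $Z(u_0)$ equals a unitary matrix times $\rho^{1/2}$. Substituting $Z(v)=Z(u_0)\Omega(u_0,v)$ into $A_+=ZV_+Z^{-1}$ gives Eq. (13). ∎

By Eqs. (10) and (12), the eigenvalues of $K[V(x)]$ are $\lambda\mu_j/(1-t\mu_j)$. They satisfy

$$\frac{d\mu_j}{dx}=\mu_j^2-\frac N3\,\mu_j .\tag{16}$$

This is the form of the equations for independent channels [2]. The rule that the strongest channel wins therefore holds in general, provided it is applied to the positive eigenvalues of $K$. The leading-logarithmic Kondo temperature, at which $A$ diverges, is

$$T_K=D\,e^{-1/\mu_*}.\tag{17}$$

### C. The fixed point that is reached

For Hermitian matrices with $[L_1,L_2]=iL_3$ (cyclic), we call $2\,{\rm Tr}L_3^2$ the level. Each multiplet of spin $j$ contributes $\frac23j(j+1)(2j+1)$ to it. When only spins $0$ and $\frac12$ occur, the level is the number of Kondo channels.

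**Theorem 2.** *If $K$ has no positive eigenvalue, then $V(x)\to0$. Otherwise let $k$ be the algebraic multiplicity of $\mu_*$. Then:*

*(a) $V(x)\to(2/k)L$ and $(t_*-t)A(t)\to L$, where $L$ is a representation of $su(2)$ of level $k$.*

*(b) If $S_c$ is the largest spin in $L$, the largest Jordan block of $K$ at $\mu_*$ has size $2S_c$.*

*(c) In particular, the flow ends at an ordinary $k$-channel Kondo fixed point if and only if $\mu_*$ has no nontrivial Jordan block. The eigenspace of $\mu_*$ then transforms, under any symmetry group of $V$, like the $k$ Kondo singlets of that fixed point.*

*Proof of the first statement and of (a).* Equation (3) is the downward gradient flow of

$$\frac{N^2}{12}+i\,{\rm Tr}\,V_1[V_2,V_3].$$

This real polynomial tends to $+\infty$ at infinity, so all trajectories are bounded. A bounded trajectory of an analytic gradient flow converges to a critical point [16]. Call the limit $V^*$.

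If $V^*\ne0$, then $d\ln\lambda/dx=-N[V(x)]/3$ tends to a negative constant. So $t_*=\int_0^\infty\lambda\,dx$ is finite. This proves the first statement.

Now let $t_*<\infty$ and $s=t_*-t$. The function $\Delta$ has a zero of order $k$ at $t_*$. Equations (11) and (12) give $N[A]\simeq3k/(2s^2)$ and $\lambda\simeq2s/k$, so $N[V^*]=6/k$. The fixed-point equation then reads $-i[V_1^*,V_2^*]=(2/k)V_3^*$ (cyclic). Thus $L=kV^*/2$ represents $su(2)$, and its level is $\frac23N[L]=k$. Finally, $sA=sV(x)/\lambda\to L$. ∎

Parts (b) and (c) are proved in Appendix B.

### D. Higher orders and lower symmetry

At weak coupling, the selection of $L$ does not depend on the form of the cubic term. Replace that term by any smooth function of order $V^3$, for example the one in Eq. (2), and start the flow at $\epsilon V$. If $t_*<\infty$, then for every $\delta>0$ and all small enough $\epsilon$ the trajectory passes through a point

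$$g\,(L+\eta),\qquad0<g<\delta,\quad\|\eta\|<\delta .$$

To see this, choose $s$ with $\|sA(t_*-s)-L\|<\delta/2$. The function $\epsilon^{-1}V(t/\epsilon)$ obeys Eq. (4) up to terms of order $\epsilon$. It therefore tends to $A(t)$ uniformly on $[0,t_*-s]$, and we may take $g=\epsilon/s$.

The same operator $K$ thus governs the weak-coupling flow of any degenerate doublet, including quadrupolar doublets and tunneling centers.

## IV. Scaling Analysis II: Phase diagram in cubic symmetry.

### A. Multiple conduction partial waves

Suppose a symmetry acts by $U$ on $W$ and by $w\in SU(2)$ on the doublet. It then acts on $\mathcal H_-$ by $\psi(u)\mapsto U\psi(w^{-1}u)$, and it commutes with $K$ and $Z$.

Only the single-valued cubic irreps $\Gamma_1,\dots,\Gamma_5$ occur in $\mathcal H_-$. Their dimensions are $d_r=1,1,2,3,3$. We write $K=\bigoplus_rK_r\otimes1_{d_r}$, and likewise for $H$, and define

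$$\Delta_r(t)={\det}_3(1-tK_r),\qquad p_r(t)=-\frac{d}{dt}\ln\Delta_r=t^2\,{\rm Tr}\,K_r^3(1-tK_r)^{-1}.$$

The $\Delta_r$ are real for real $t$ (Appendix A), and $t_*$ is the first positive zero of $\prod_r\Delta_r$.

Let $\Phi_r$ be the set of bare couplings whose flow ends at an ordinary $d_r$-channel fixed point with Kondo singlets in $\Gamma_r$. In the model of Sec. II B these are the five stable types of Ref. [3]: one channel for $r=1,2$, two for $r=3$, and three for $r=4,5$.

**Theorem 3.** *For any finite number of partial waves:*

*(a) $V\in\Phi_r$ if and only if $t_*$ is a simple zero of $\Delta_r$ and is not a zero of the other four determinants. Each $\Phi_r$ is open.*

*(b) Let $\Gamma_4\otimes\Gamma_s=\bigoplus_rn_{rs}\Gamma_r$. Then*

$${\rm Tr}\,H_r[A(t)]=\ell_r(t)+p_r(t)-\tfrac13\sum_sn_{rs}\,p_s(t),\tag{18}$$

*where $\ell_r$ is the first-order Taylor polynomial of the left side at $t=0$.*

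*Proof of (a).* The condition says that the generalized eigenspace of $\mu_*$ is one copy of $\Gamma_r$. By Schur's lemma, $K$ is then a scalar on this space. Theorem 2(c) now gives both directions.

The $\Delta_r$ depend continuously on $V$, uniformly on compact sets of $t$. A simple real zero of a real entire function remains simple and real under a small real perturbation, and no new zero can enter a compact zero-free interval. So $\Phi_r$ is open. ∎

Part (b) is proved in Appendix C. By (a), every boundary point of a phase has either $t_*=\infty$ or a multiple first zero of $\prod_r\Delta_r$.

### B. Solution for the six couplings

Write $g_\alpha(x)=\lambda\,a_\alpha(t)$, with $x$ and $\lambda$ as in Eq. (12). Put $\ell_\alpha=g_\alpha+t\beta_\alpha$, with $g_\alpha$ and $\beta_\alpha$ at their bare values. Equations (7) and (18) give

$$\begin{aligned}
a_7&=\ell_7+p_1-\tfrac13p_4, & a_8&=\ell_8+p_3-\tfrac13(p_4+p_5),\\
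a_6&=\ell_6+p_2-\tfrac13p_5,\quad & a_{88}&=\ell_{88}+\tfrac23(p_5-p_4).
\end{aligned}\tag{19}$$

The equations for the mixing couplings in Eq. (6) can now be integrated:

$$\begin{aligned}
a_{78}&=g_{78}\,\frac{\sqrt{\Delta_1\Delta_3\Delta_5}}{\Delta_4}\,\exp\Big\{-\int_0^t\big[\ell_{88}+\tfrac12(\ell_7+\ell_8)\big]dt'\Big\},\\
a_{68}&=g_{68}\,\frac{\sqrt{\Delta_2\Delta_3\Delta_4}}{\Delta_5}\,\exp\Big\{\int_0^t\big[\ell_{88}-\tfrac12(\ell_6+\ell_8)\big]dt'\Big\}.
\end{aligned}\tag{20}$$

Equations (12), (19) and (20) are the general solution of the six scaling equations of Ref. [3].

They also give the endpoint on the phase boundaries. Let $\Delta_r$ vanish to order $\nu_r$ at $t_*$, so that $k=\sum_rd_r\nu_r$. Since $p_r\simeq\nu_r/s$ and $\lambda\simeq2s/k$,

$$\frac k2\,(g_6^*,g_7^*,g_8^*,g_{88}^*)=\Big(\nu_2-\frac{\nu_5}3,\ \ \nu_1-\frac{\nu_4}3,\ \ \nu_3-\frac{\nu_4+\nu_5}3,\ \ \frac23(\nu_5-\nu_4)\Big).\tag{21}$$

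The remaining couplings follow from $g_{68}^{*2}=2g_6^*(g_6^*-2/k)$ and $g_{78}^{*2}=2g_7^*(g_7^*-2/k)$. Their signs cannot change during the flow. Thus five integers label each nonzero fixed point, up to these signs.

Table I lists the labels. Every row but one reproduces an entry in the table of fixed points of Ref. [3]. The exception is

$$g_6^*=g_7^*=g_8^*=-\tfrac1{10},\qquad g_{88}^*=0,\qquad|g_{68}^*|=|g_{78}^*|=\tfrac15 .\tag{22}$$

Here $N/3=1/10$, and substitution in Eq. (6) confirms that this is a fixed point. It has $\vec L^2=15/4$ on all eight conduction states, so it describes two channels of spin $3/2$.

### C. A finite test

The largest eigenvalue of $H$ need not select the ground state. As an example, take $g_6=g_{68}=g_{78}=0$, $0<g_7<g_8$ and $0<|g_{88}|<2g_8$. The largest eigenvalue of $H$ is then $g_8$.

The $\Gamma_7$ and $\Gamma_8$ electrons decouple in Eq. (4). The $\Gamma_8$ equations, which are those of the cubic four-monopole [17], conserve $E=a_{88}^2(4a_8^2-a_{88}^2)$. They give $d|a_{88}|/dt=-\frac12\sqrt{E+a_{88}^4}$, so $a_8$ diverges at

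$$t_8=2\int_0^{|g_{88}|}\frac{dz}{\sqrt{E+z^4}}.$$

The one-channel fixed point wins when $g_7t_8>1$. Since $t_8\to\infty$ as $|g_{88}|\to2g_8$, an arbitrarily weak $g_7$ can prevail over $g_8$.

The next theorem gives conditions under which the estimate from $H$ is correct.

**Theorem 4.** *Let $V\neq0$, and let $h>0$ be the largest eigenvalue of $H$. Every positive eigenvalue of $K$ is at most $h$.*

*Suppose further that the eigenspace of $h$ is one copy of $\Gamma_r$. Let $\chi$ be a unit vector in it, let $h'$ be the next eigenvalue of $H$, and put*

$$q=\tfrac13\langle\chi|\vec V^2|\chi\rangle-\tfrac14h^2,\qquad\mu_0=\tfrac45h+\sqrt{\frac{h^2}{25}-\frac q2}\,.$$

*If $q<2h^2/25$ and $\mu_0>h'$, then $V\in\Phi_r$ and $\mu_0\le\mu_*\le h$.*

The proof is in Appendix D. We apply it to the two-channel phase of the six-coupling model. With $y=2g_{88}^2+g_{68}^2+g_{78}^2$, the $\Gamma_3$ states have $q=y/8$. The flow therefore ends at the two-channel fixed point whenever

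$$g_8>0,\qquad y<\tfrac{16}{25}g_8^2,\qquad0\le g_6,\,g_7<\tfrac45g_8+\sqrt{\frac{g_8^2}{25}-\frac y{16}}\,.\tag{23}$$

The blocks $H_4$ and $H_5$ impose no further condition. By Eq. (7), their eigenvalues in this region are at most $\frac23\sqrt{2y}<\frac45g_8$.

## V. Discussion and Conclusion.

We have reduced the third-order scaling flow of a cubic Kramers doublet to a linear eigenvalue problem. The competition among the one-, two- and three-channel Kondo effects is decided by the largest positive eigenvalue among five block tridiagonal operators. The unstable fixed points are reached when this eigenvalue has extra degeneracy. Additional partial waves enlarge the blocks and leave the criterion unchanged.

The theorems are exact statements about the scaling equations, not about the full many-body Hamiltonian. The value $2/k$ of the fixed-point coupling is quantitatively reliable only for large $k$, and for $k=1$ it stands for the flow to strong coupling. Section III D shows, however, that for weak bare couplings the model is selected while the running couplings are still small. The known nonperturbative results for that model [5,6] are then the appropriate description of the low-temperature physics.

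Two problems remain open. When ${\rm Tr}\,V_aV_b$ is anisotropic, we have solved the second-order equations exactly, but not the third-order ones. The construction also uses the $su(2)$ algebra of a doublet, so it does not cover a $\Gamma_8$ impurity quartet with general multipolar exchange.

## Appendix A: Block form of $K$

Direct differentiation gives $Xu=0$ and $Xu^\dagger=-\hat u^\dagger$. Hence $XV_0=-V_+$.

The rotations $\psi(u)\mapsto\psi(w^{-1}u)$ have generators $\vec I$. The operators $X$ and $X^\dagger$ generate a second $su(2)$, which commutes with $\vec I$ and has the same Casimir operator. The spaces $\mathcal H_\pm$ have weight $\pm\frac12$ under this second algebra. By the Peter–Weyl theorem,

$$\mathcal H_\pm=\bigoplus_{m\ge1}W\otimes(\text{spin }I=m-\tfrac12).$$

We identify $\mathcal H_+$ with $\mathcal H_-$ using standard phases. The raising operator $X$ then becomes the diagonal operator $\Lambda$, equal to $m$ on the $m$th block. In particular, $X$ is invertible.

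To find its inverse, write $\psi=u_1^{-1}\phi(z)$ with $z=u_2/u_1$. For $u_1>0$ one finds $X\psi=-(1+|z|^2)^{3/2}\partial_{\bar z}\phi$. The Cauchy–Pompeiu formula then shows that $X^{-1}$ has the kernel $1/(u\wedge v)$. So $K=X^{-1}V_+$.

The vector $\vec n=u^\dagger\vec\sigma u$ is the weight-zero component of a vector operator for the second $su(2)$. By the Wigner–Eckart theorem, its matrix elements depend on the weight $\omega=\pm\frac12$ only through $\langle I,\omega;1,0|I',\omega\rangle$. This coefficient is even in $\omega$ for $I'=I\pm1$ and odd for $I'=I$.

On $\mathcal H_-$ we have $\vec n\cdot\vec I=\frac12$, so the diagonal block of $\vec n$ is $\vec I/[2I(I+1)]$. Therefore

$$V_0=\mp\frac{\vec V\cdot\vec I}{2I(I+1)}+C+C^\dagger\qquad\text{on }\mathcal H_\pm,$$

where $C$ is the part of $\vec n\cdot\vec V$ that raises $m$ by one. The operator identities $V_+=V_0X-XV_0$ and $[\Lambda,C]=C$ give

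$$\Lambda K=B+C^\dagger-C,\qquad B_m=-m\,\frac{\vec V\cdot\vec I}{I(I+1)}.\tag{A1}$$

The first block consists of the functions $\sqrt2\,u^\dagger\chi$ with $\chi\in W\otimes\mathbb C^2$, and $B_1=H$. On this block $\|V_0\psi\|^2=\frac13\langle\chi|\vec V^2|\chi\rangle$, and the diagonal part of $V_0$ is $-H/2$. Hence

$$C_1^\dagger C_1=\tfrac13\vec V^2-\tfrac14H^2 .\tag{A2}$$

The operator $\Lambda K=V_+$ is bounded, and $\sum_m2m\cdot m^{-3}<\infty$. So $K$ is in the third Schatten class, and $K^3$ is of trace class.

With $P=(-1)^{m-1}$, Eq. (A1) shows that $P\Lambda K$ is Hermitian. Thus $K^\dagger=P(\Lambda K)\Lambda^{-1}P$. By cyclicity of the trace, ${\rm Tr}\,K_r^n$ is real for $n\ge3$, and so is $\Delta_r(t)$ for real $t$.

Finally, write $K=\sum_aV_a\otimes K_a$. The tensor ${\rm Tr}\,K_aK_bK_c$ is rotationally invariant, so it is proportional to $\epsilon_{abc}$. To fix the constant, take $V_a=\sigma_a/2$ and decompose by total spin $F$.

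- The value $F=0$ occurs once, with eigenvalue $1$.
- Each $F\ge1$ occurs for $I=F\pm\frac12$. By Eq. (A1), the two diagonal elements of $K$ are $\pm1/(2F+1)$. This $2\times2$ matrix is traceless, so its cube is traceless too.

Hence ${\rm Tr}\,K^3=1$ in this example, which proves fact 3.

## Appendix B: Jordan blocks

We prove Theorem 2(b) and (c). Let $p$ be the size of the largest Jordan block at $\mu_*$. It equals the order of the pole of $K(1-tK)^{-1}$ at $t_*$.

*Upper bound.* Since $sA\to L$, for each $\varepsilon>0$ we have $\|A_0(t,u)\|\le(S_c+\varepsilon)/s$ for small $s$, uniformly in $u$. Gronwall's inequality gives $\|Z^{\pm1}\|=O(s^{-S_c-\varepsilon})$. The middle expression in Eq. (15) is then $O(s^{-2S_c-2\varepsilon})$. So $p\le2S_c$.

*The case $V=L$.* Here $A=L/s$ with $s=1-t$, and Eq. (11) gives $\Delta=(1-t)^ke^{kt}$. Thus $K[L]$ has the single nonzero eigenvalue $1$, with multiplicity $k$. Also $Z=s^{-L_0}$, so

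$$K(1-tK)^{-1}=s^{L_0}X^{-1}s^{-L_0}L_+ .$$

Let $\Pi_\pm(u)$ project on the eigenvalue $\pm S_c$ of $L_0(u)$. The coefficient of the most singular power $s^{-2S_c}$ has the kernel

$$\frac{\Pi_-(u)\,\Pi_+(v)\,L_+(v)}{u\wedge v}.$$

At $v=\hat u$ the two projectors coincide, and $\Pi_+L_+\ne0$. So the largest Jordan block of $K[L]$ at $1$ has size exactly $2S_c$.

*Lower bound.* By Eq. (10), $K[V(x)]$ has the eigenvalue $\mu(x)=\lambda/s\to2/k$. Its generalized eigenspace has the same dimension $k$, the same Jordan form and the same symmetry as that of $\mu_*$.

Also $K[V(x)]\to(2/k)K[L]$ in norm. The spectral projectors $\Pi(x)$ for a small circle around $2/k$ therefore converge, and they have rank $k$ for large $x$. They must then belong to $\mu(x)$ alone. The identity

$$\big(K[V(x)]-\mu(x)\big)^p\,\Pi(x)=0$$

passes to the limit, which gives $p\ge2S_c$. This proves (b).

The projectors commute with the symmetry group. For large $x$, their ranges therefore carry the same representation as the range of the limiting projector. If $S_c=\frac12$, that range is spanned by the $k$ singlets, by the example at the end of Appendix A. This proves (c). ∎

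## Appendix C: Character formula

We prove Eq. (18). Let $\gamma=(U,w)$ be a nontrivial cubic rotation, and choose axes so that $w=e^{-i\theta\sigma_3/2}$.

Consider operators $Y$ whose kernels are continuous off the diagonal and bounded by a constant times $1/|u\wedge v|$. For these we define

$${\rm tr}_\gamma Y=\int{\rm Tr}\,\big[U\,Y(w^{-1}u,u)\big]\,du .$$

The integral converges, because $(w^{-1}u)\wedge u=2i\sin(\theta/2)\,u_1u_2$.

For $Y=K$, the terms in $V_1$ and $V_2$ average to zero, and

$${\rm tr}_\gamma K=\frac{i\,{\rm Tr}\,UV_3}{\sin(\theta/2)}.$$

On the other hand, ${\rm Tr}\,\gamma H=\frac43i\sin(\theta/2)\,{\rm Tr}\,UV_3$. The character of $\Gamma_4$ is $\chi_4=3-4\sin^2(\theta/2)$. Therefore

$${\rm Tr}\,\gamma H=\big(1-\tfrac13\chi_4(\gamma)\big)\,{\rm tr}_\gamma K .\tag{C1}$$

Put $R=K(1-tK)^{-1}=Z^{-1}K[A]Z$. Symmetry gives $UZ(w^{-1}u)^{-1}=Z(u)^{-1}U$. The factors of $Z$ thus cancel under the matrix trace, and ${\rm tr}_\gamma R={\rm tr}_\gamma K[A]$.

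We also have

$$R=K+tK^2+t^2K^2R .$$

The kernels of $K$ and $R$ have an inverse-distance singularity on the two-sphere. A product of two such operators has at most a logarithmic singularity, and a product of three has a continuous kernel. The trace of a trace-class operator with continuous kernel is the integral of its diagonal [15]. Hence

$${\rm tr}_\gamma(t^2K^2R)=\sum_s\chi_s(\gamma)\,p_s .$$

Applying Eq. (C1) to $A(t)$, we obtain

$${\rm Tr}\,\gamma H[A(t)]=(\text{polynomial of degree}\le1\text{ in }t)+\big(1-\tfrac13\chi_4(\gamma)\big)\sum_s\chi_s(\gamma)\,p_s(t).$$

This also holds for the identity rotation, since $H$ is traceless and $\chi_4=3$. Orthogonality of characters gives Eq. (18). The polynomial is the Taylor polynomial because $p_s=O(t^2)$. ∎

## Appendix D: Bounds on the leading eigenvalue

We prove Theorem 4. Spin $I$ is the symmetric part of $2I$ spins $\frac12$, and $-\vec V\cdot\vec S\le\frac34h$. So $-\vec V\cdot\vec I\le\frac32Ih$. By Eq. (A1),

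$$B_m\le mb\quad(m\ge2),\qquad b=\tfrac35h .$$

*Upper bound.* Let $K\psi=\mu\psi$ with real $\mu>b$, and let $\psi_m$ be the components of $\psi$. The operator $C^\dagger-C$ is anti-Hermitian. The real part of $\langle\psi|\Lambda(\mu-K)|\psi\rangle=0$ therefore gives

$$\langle\psi_1|\mu-H|\psi_1\rangle+(\mu-b)\sum_{m\ge2}m\|\psi_m\|^2\le0 .\tag{D1}$$

Hence $\mu\le h$.

If $\mu>h'$, Eq. (D1) also shows that $\psi=0$ whenever $\psi_1$ is orthogonal to the top eigenspace of $H$. The eigenspace of $\mu$ thus injects equivariantly into that space, and it is one copy of $\Gamma_r$.

*Absence of Jordan blocks.* If $\mu>(h+b)/2=\frac45h$, Eq. (D1) gives

$$\sum_{m\ge2}m\|\psi_m\|^2\le\frac{h-\mu}{\mu-b}\,\|\psi_1\|^2<\|\psi_1\|^2 .$$

So $\langle\psi|P\Lambda|\psi\rangle>0$. If we had $\psi=(K-\mu)\phi$, the Hermiticity of $P\Lambda(K-\mu)$ would force $\langle\psi|P\Lambda|\psi\rangle=0$. Thus $\mu$ has no nontrivial Jordan block.

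*Lower bound.* For $\mu>b$, let $M$ be the compression of $\Lambda(\mu-K)$ to the blocks $m\ge2$. Its Hermitian part is at least $2(\mu-b)$. So $M$ is invertible, with $\|M^{-1}\|\le1/[2(\mu-b)]$.

Eliminating these blocks shows that $\mu$ is an eigenvalue of $K$ exactly when the finite matrix

$$F(\mu)=\mu-H+C_1^\dagger M^{-1}C_1$$

is singular. This matrix is Hermitian, because $M^\dagger=PMP$ and $C_1$ maps into a single block. By Eq. (A2),

$$\langle\chi|F(\mu)|\chi\rangle\le\mu-h+\frac q{2(\mu-b)} .$$

The right side vanishes at $\mu=\mu_0$, while $F$ is positive for large $\mu$. By continuity, $F$ is singular at some $\mu\ge\mu_0$.

We conclude that $\mu_*\ge\mu_0>\max(h',\frac45h)$. The first two steps then show that the generalized eigenspace of $\mu_*$ is one copy of $\Gamma_r$. Theorem 3(a) gives $V\in\Phi_r$. ∎

## References

[1] P. W. Anderson, J. Phys. C **3**, 2436 (1970).

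[2] Ph. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980).

[3] T.-S. Kim and D. L. Cox, *Scaling analysis of a model Hamiltonian for Ce³⁺ impurity in a cubic metal*, arXiv:cond-mat/9603034.

[4] G. Zaránd, Phys. Rev. B **51**, 273 (1995); G. Zaránd and K. Vladár, arXiv:cond-mat/9706091.

[5] T.-S. Kim, L. N. Oliveira and D. L. Cox, arXiv:cond-mat/9606095; A. M. Sengupta and Y. B. Kim, arXiv:cond-mat/9602100.

[6] D. L. Cox and A. Zawadowski, Adv. Phys. **47**, 599 (1998), arXiv:cond-mat/9704103.

[7] D. J. Schultz, A. S. Patri and Y. B. Kim, arXiv:2010.04731.

[8] T.-S. Kim and D. L. Cox, arXiv:cond-mat/9412024 and arXiv:cond-mat/9508129.

[9] E. Kogan, K. Noda and S. Yunoki, arXiv:1702.01611.

[10] W. Nahm, in *Monopoles in Quantum Field Theory* (World Scientific, 1982); N. J. Hitchin, Commun. Math. Phys. **89**, 145 (1983).

[11] R. S. Ward, Phys. Lett. A **61**, 81 (1977); E. T. Newman, Phys. Rev. D **18**, 2901 (1978); Ch. Devchand and V. Ogievetsky, arXiv:hep-th/9410147.

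[12] N. J. Hitchin, *Integrable systems in Riemannian geometry*, Surveys in Differential Geometry IV (1998); R. Bielawski, arXiv:math/0605309.

[13] L. J. Mason, M. A. Singer and N. M. J. Woodhouse, arXiv:math-ph/0105038.

[14] P. B. Kronheimer, J. Differential Geom. **32**, 473 (1990).

[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005); C. Brislawn, Proc. Amer. Math. Soc. **104**, 1181 (1988).

[16] S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria 1982–1983 (Bologna, 1984), p. 115.

[17] N. J. Hitchin, N. S. Manton and M. K. Murray, Nonlinearity **8**, 661 (1995).

**Table I.** Orders of vanishing $\nu_r$ and the corresponding fixed points, from Eq. (21). Exchanging the $\Gamma_6$ and $\Gamma_7$ electrons interchanges $\nu_1\leftrightarrow\nu_2$ and $\nu_4\leftrightarrow\nu_5$. The orders add under direct sums. The row with $k=20$ is Eq. (22).

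| $(\nu_1,\dots,\nu_5)$ | $k$ | $\frac k2(g_6^*,g_7^*,g_8^*,g_{88}^*)$ | Conduction spins |
|---|---|---|---|
| $(1,0,0,0,0)$ | 1 | $(0,1,0,0)$ | one spin 1/2 |
| $(0,0,1,0,0)$ | 2 | $(0,0,1,0)$ | two spins 1/2 |
| $(0,0,0,1,0)$ | 3 | $(0,-\frac13,-\frac13,-\frac23)$ | three spins 1/2 |
| $(2,0,0,2,0)$ | 8 | $(0,\frac43,-\frac23,-\frac43)$ | two spins 1 |
| $(1,0,0,3,0)$ | 10 | $(0,0,-1,-2)$ | one spin 3/2 |
| $(0,0,1,3,3)$ | 20 | $(-1,-1,-1,0)$ | two spins 3/2 |
| $(0,1,5,5,3)$ | 35 | $(0,-\frac53,\frac73,-\frac43)$ | one spin 5/2 |
| $(1,7,5,10,12)$ | 84 | $(3,-\frac73,-\frac73,\frac43)$ | one spin 7/2 |
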